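\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\sgn{\operatorname{sgn}}
\def\const{\operatorname{const}}
\def\dE{\mathsf{E}}
\def\dN{\mathsf{N}}
\def\dW{\mathsf{W}}
\def\dS{\mathsf{S}}
\def\eps{\varepsilon}
\def\ve{\mathbf{e}}

\title{Sharp bounds on the number of arcs\\ of sub-Finsler geodesics on the Cartan group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ardentov, Le Donne and Sachkov proved that any two points of the Cartan group with the $\ell_\infty$ sub-Finsler norm are joined by a minimizer with at most 14 smooth arcs. We show that the optimal number is 9. We also find the optimal values of the other constants in their theorem. A minimizer along which no component of the control is identically $1$ or $-1$ has at most 11 arcs, and at most 9 if it is bang-bang. The endpoints of any other minimizer can be joined optimally with 4 arcs.
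\end{abstract}

\section{Introduction}

Carnot groups with polyhedral sub-Finsler norms are the asymptotic cones of finitely generated nilpotent groups \cite{pansu}. The number of pieces needed to build their geodesics is related to the growth of balls in word metrics \cite{BL}. For the $\ell_\infty$ norm, bounds on this number were found for the Heisenberg, Grushin and Martinet distributions in \cite{BBLS}, and bang-bang trajectories on the Engel group were studied in \cite{S-Engel}.

The Cartan group, that is, the free nilpotent group of rank 2 and step 3, was treated by Ardentov, Le Donne and Sachkov \cite{ALS1,ALS2}. They divide minimizers into three overlapping types:
\begin{itemize}
\item[(i)] trajectories with $u_1\equiv\pm1$ or $u_2\equiv\pm1$, all of which are optimal;
\item[(ii)] bang-bang trajectories;
\item[(iii)] mixed trajectories, made of bang-bang and singular arcs.
\end{itemize}
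By \cite[Th.~1]{ALS2}, minimizers of types (ii) and (iii) that are not of type (i) have at most 12 and 14 arcs respectively, and a minimizer of type (i) can be replaced by one with at most 5 arcs. The first two bounds come from the second-order condition of Agrachev and Gamkrelidze \cite{AG}. Sachkov \cite{S-Cartan} applied the same condition to each bang-bang pattern separately and obtained more detailed bounds. As far as we know, the general bound 14 has not been lowered, and none of the bounds was known to be attained.

We determine the optimal constants. An \emph{arc} is a maximal interval on which the control is constant.

\begin{theorem}\label{th:main}
The following hold for the $\ell_\infty$ sub-Finsler structure on the Cartan group.
\begin{itemize}
\item[(a)] Every minimizer that is not of type (i) consists of at most $11$ arcs.
\item[(b)] Every bang-bang minimizer that is not of type (i) consists of at most $9$ arcs.
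\item[(c)] The endpoints of a trajectory of type (i) are joined by a minimizer with at most $4$ arcs.
\item[(d)] Any two points are joined by a minimizer with at most $9$ arcs.
\end{itemize}
None of these four numbers can be lowered, even if arcs are replaced by arbitrary $C^1$ pieces.
\end{theorem}

We work with planar projections of trajectories. In suitable variables their second variation is diagonal, and it excludes bang-bang trajectories with ten arcs outside a thin set of parameters. On that set we construct a shorter curve explicitly. Degenerate and mixed extremals are handled by rearrangements that preserve both the endpoint and the length. Sharpness is proved by calibrations.

Sec.~2 states the problem and the results that we quote. Sec.~3 lists the extremals. Secs.~4 and 5 bound the number of arcs of bang-bang and mixed minimizers. Sec.~6 completes the proof of (a)--(d), and Sec.~7 proves sharpness.

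\section{Problem statement and previous results}

In the model $\mathbb R^5_{x,y,z,v,w}$ of the Cartan group used in \cite{ALS1,ALS2}, minimizers are the time-optimal trajectories of the system
$$
\dot x=u_1,\quad \dot y=u_2,\quad \dot z=\frac{xu_2-yu_1}2,\quad \dot v=\frac{x^2+y^2}2u_2,\quad \dot w=-\frac{x^2+y^2}2u_1,\qquad \max(|u_1|,|u_2|)\le1 .
$$
They exist between any two points by the Rashevsky--Chow and Filippov theorems \cite{AS}.

\subsection{Planar curves}
Call two Lipschitz planar curves \emph{equivalent} if they have the same endpoints and every 1-form with polynomial coefficients of degree at most 2 has the same integral over both. This means precisely that their lifts from a common point end at a common point. In any affine coordinates $(X,Y)$ it suffices to compare the endpoints and
$$
\int X\,dY,\qquad \int X^2\,dY,\qquad \int XY\,dY\quad\Big(\text{or }\int Y^2\,dX\Big).
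$$
So a minimizer is a unit speed planar curve that is shortest in its equivalence class. A subarc of a minimizer is a minimizer, and so is an equivalent curve of the same length.

By Green's formula, two polygonal curves with common endpoints are equivalent iff the winding number of their difference is orthogonal to all affine functions; cf.\ \cite{ALS1,BT}. The first assertion of the next lemma is a known symmetry \cite{S-Dido,ALS1}.

\begin{lemma}\label{lem:zero}
Suppose that a polygonal arc and its chord enclose zero signed area. Then the equivalence class does not change if the edges of the arc are taken in the reverse order, or if the arc is interchanged with an adjacent segment parallel to its chord.
\end{lemma}
\begin{proof}
Let $W(P)$ be the winding number of the arc closed by its chord. The first operation replaces it by $-W(P^*)$, where $P^*$ is the reflection of $P$ in the midpoint of the chord. The second translates $W$. Since $\int W=0$, the first moments of $W$ are preserved in both cases.
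\end{proof}

We mostly use the coordinates $\xi=(x+y)/2$, $\eta=(y-x)/2$, in which the speed is $|\dot\xi|+|\dot\eta|$. A curve is of type (i) iff both $\xi$ and $\eta$ are monotone along it. The directions $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$ are denoted by $\dE,\dN,\dW,\dS$. A polygonal curve is \emph{rectilinear} if its edges are alternately horizontal and vertical. Its endpoints are not counted as vertices, and all its edges except the first and the last are called \emph{interior}.

\subsection{Extremals}
The Pontryagin maximum principle \cite{AS,ALS1} gives for each minimizer $\gamma$ a nonzero solution of
$$
\dot h_1=-u_2h_3,\quad \dot h_2=u_1h_3,\quad \dot h_3=u_1h_4+u_2h_5,\quad \dot h_4=\dot h_5=0,\qquad u_1h_1+u_2h_2=|h_1|+|h_2|=\const .
$$
The extremal is \emph{bang-bang} if $h_1h_2$ has finitely many zeros. Put $p=(h_1+h_2,\,h_2-h_1)$. The function $-2h_3$ is the restriction to $\gamma$ of an affine function $\varphi=a\xi+b\eta+\const$, and
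\begin{equation}\label{pmp}
\dot p_1=\varphi\,\dot\eta,\qquad \dot p_2=-\varphi\,\dot\xi,\qquad \langle p,\dot\gamma\rangle=\|p\|_\infty=\const .
\end{equation}
If $p\equiv0$, then $\gamma$ lies on the line $\varphi=0$, so it is a segment and has type (i). Otherwise we normalize $\|p\|_\infty=1$. Then $p$ moves on the boundary of a square, whose corners correspond to $h_1h_2=0$. By \eqref{pmp},
\begin{equation}\label{energy}
\varphi^2=\Phi(p):=\const-2ap_2+2bp_1\quad\text{along }\gamma .
\end{equation}

Let $e$ be an interior edge of a rectilinear extremal, with length $|e|$ and midpoint $\bar e$. At each vertex $p$ is the corner determined by the two adjacent directions. Integrating \eqref{pmp} over $e$ gives
\begin{equation}\label{edge}
|e|\,\varphi(\bar e)=2,\ 0,\ \text{or}\ -2,
\end{equation}
according as the turns at the ends of $e$ are both right, opposite, or both left. A \emph{U-turn} is a triple of consecutive interior edges of which the first and the third have opposite directions. Their three midpoints are not collinear. Hence \emph{the equations \eqref{edge} on a U-turn determine $\varphi$}.

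The following result is needed only for part (c).

\begin{theorem}[{\cite[Subsec.~6.2]{ALS1}}]\label{th:als}
Consider the set of points reached from the identity in time $T$ with $u_2\equiv1$, as a subset of the hyperplane $y=T$. Each of its boundary points is reached with $u_2\equiv1$ and a piecewise constant $u_1$ having at most three switchings.
\end{theorem}

\section{Structure of extremal trajectories}

The classification below is that of \cite{ALS2}, rederived in the form that we need. Using the symmetries of the square, assume that either $a,b>0$, or $a\ge b=0$. Name the corners
$$
\mathcal A=(1,-1),\quad \mathcal B=(-1,-1),\quad \mathcal C=(-1,1),\quad \mathcal D=(1,1).
$$
Let $\Phi_A,\dots,\Phi_D$ be the values of $\Phi$ at them, and let $A,\dots,D$ be the square roots of those values that are nonnegative. Then
\begin{equation}\label{corners}
\Phi_A-\Phi_D=\Phi_B-\Phi_C=4a,\qquad \Phi_A-\Phi_B=\Phi_D-\Phi_C=4b .
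\end{equation}
Dilations multiply $A,\dots,D$ by a common factor. We use two further symmetries:
\begin{itemize}
\item[$(\Sigma_1)$] $(\xi,\eta)\mapsto(-\xi,-\eta)$ with time reversal, which keeps $a,b$ and changes the sign of the values of $\varphi$;
\item[$(\Sigma_2)$] $(\xi,\eta)\mapsto(\eta,\xi)$ with time reversal, which keeps the values of $\varphi$ and exchanges $a\leftrightarrow b$, $B\leftrightarrow D$.
\end{itemize}

By \eqref{pmp}, $p_1\dot p_2-p_2\dot p_1=-\varphi$. So $p$ moves clockwise when $\varphi>0$ and counterclockwise when $\varphi<0$, and meanwhile $\dot\gamma$ is the outer normal to the side containing $p$. Between consecutive zeros of $\varphi$ the point $p$ runs through the whole arc $\{\Phi>0\}$. We call the corresponding part of $\gamma$ an \emph{excursion}. All complete excursions have the same duration, so there are finitely many. At almost every time at which $\varphi(\gamma)=0$, the velocity is parallel to the line $\varphi=0$.

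\subsection{Case I: $a,b>0$}
Take the origin on the line $\varphi=0$ and put $X=a\xi$, $Y=b\eta$, so that $\varphi=X+Y$. The curve can move along the line $\varphi=0$ only while $p=\mathcal A$ or $p=\mathcal C$. If $\Phi_B,\Phi_D\le0$, the velocity stays in the quadrant between $\dE$ and $\dS$, and $\gamma$ is of type (i). Four cases remain. In the first three $\gamma$ is rectilinear, and the values of $\varphi$ at its vertices form a periodic sequence.
\begin{itemize}
\item[I.1.] Exactly one of $\Phi_B,\Phi_D$ is positive. The period is $(A,B,-B,-A)$ or $(A,-A,-D,D)$.
\item[I.2.] $\Phi_C>0$. The period is $(C,D,A,B)$ or $(-C,-B,-A,-D)$.
\item[I.3.] $\Phi_C<0$ and $\Phi_B,\Phi_D>0$. The period is $(D,A,B,-B,-A,-D)$, and the edges leaving these vertices have directions $\dE,\dS,\dW,\dS,\dE,\dN$.
\item[I.4.] $\Phi_C=0$, so $A^2=B^2+D^2$. In the coordinates $(X,Y)$ a complete excursion has the edges
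\begin{equation}\label{loop}
\dW(B),\quad \dS(A-B),\quad \dE(A-D),\quad \dN(D),
\end{equation}
in this or in the reverse order, with lengths shown in brackets. Excursions may be separated, preceded or followed by segments of the line $\varphi=0$.
\end{itemize}

\subsection{Case II: $b=0$}
Now $\varphi$ does not depend on $\eta$. If $\varphi$ vanishes identically on $\gamma$, then $p$ is constant and $\gamma$ is of type (i). Two cases remain.
\begin{itemize}
\item[II.1.] $\gamma$ contains no segment on which $\varphi=0$. Its directions are periodic, with period $\dE,\dS,\dW,\dS$, or $\dE,\dS,\dW,\dN$, or $\dW,\dS,\dE,\dN$. The vertical edges lie alternately on two lines, on which $\varphi\ne0$. Those on the same line have the same direction and, if interior, the same length.
\item[II.2.] $\gamma$ contains such a segment. Then $a>0$ and $\Phi_C=\Phi_D=0$. After a dilation and a translation $\varphi=4\xi$, and the complete excursions are alternately
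$$
\dE(1),\ \dS(1/2),\ \dW(1)\qquad\text{and}\qquad \dW(1),\ \dS(1/2),\ \dE(1).
$$
They may be separated, preceded or followed by $\dN$-edges on the line $\xi=0$. On these edges $p$ rests at a corner, so the extremal is not bang-bang.
\end{itemize}

In all six cases $\gamma$ is polygonal, and its arcs are its edges.

\section{Optimality of bang-bang trajectories}

\begin{theorem}\label{th:bang}
In Cases I.1, I.2, I.3 and II.1 a minimizer has at most $9$ edges.
\end{theorem}

Passing to a subarc, we suppose throughout this section that $\gamma$ is a minimizer with exactly ten edges, and we seek a contradiction. In each of the four cases $\gamma$ contains a U-turn.

\subsection{The second variation}
The next lemma is a planar form of the second-order condition of \cite{AG}. In Cases I.1--I.3 let $P_i$ be the vertices of $\gamma$. Put $\epsilon_i=1$ if a vertical edge ends at $P_i$, and $\epsilon_i=-1$ if one starts there. Set
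$$
c_i=\varphi(P_i),\qquad w_i=\epsilon_ic_i,\qquad m_i=\int^{P_i}(X-Y)\,d\varphi ,
$$
where the integral is taken along $\gamma$ from any fixed point. Note that $w_i=-|c_i|$ at the corners $\mathcal A,\mathcal C$, and $w_i=|c_i|$ at $\mathcal B,\mathcal D$. Call a vector $\zeta=(\zeta_i)$ \emph{balanced} if
$$
\sum\zeta_i=\sum c_i\zeta_i=\sum c_i^2\zeta_i=0,
$$
and write $m(\zeta)=\sum m_i\zeta_i$, $Q(\zeta)=\sum w_i\zeta_i^2$. The coordinate vectors are denoted by $\ve_i$.

\begin{lemma}\label{lem:Q}
If $\zeta$ is balanced and $m(\zeta)=0$, then $Q(\zeta)\ge0$.
\end{lemma}
\begin{proof}
Move the interior edges slightly, each parallel to itself, keeping the endpoints of $\gamma$ and the lines of its first and last edges. The increment of $c_i$ is the sum of the displacements, measured in $X$ or $Y$, of the two edges at $P_i$. So the numbers $\zeta_i=\epsilon_i\cdot(\text{increment of }c_i)$ are linear coordinates on this family of curves, subject only to $\sum\zeta_i=0$.

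For an affine function $\psi$ let $I_\psi$ be the integral over the curve of a primitive of $\psi\,dX\wedge dY$. Displacing an edge $e$ by $s$ changes $I_\psi$, to first order, by $s\int_e\psi\,d\varphi$ if $e$ is vertical and by $-s\int_e\psi\,d\varphi$ if $e$ is horizontal. Summing over the edges,
$$
dI_\psi(\zeta)=\sum\zeta_i\int^{P_i}\psi\,d\varphi .
$$
Taking $\psi=1,\ \varphi,\ X-Y$, we see that the hypotheses on $\zeta$ say that $dI_\psi(\zeta)=0$ for all $\psi$. Moreover, $dI_\psi=0$ only if $\psi$ vanishes at the midpoints of all interior edges, and then $\psi=0$ because of the U-turn. Thus the three constraints that define the equivalence class are regular at $\gamma$.

The length $L$ is affine on the family, and by \eqref{edge} the Lagrange function $L+I_\varphi/(ab)$ is stationary at $\gamma$. With the primitive $\frac12\varphi^2dY$ we get $I_\varphi=\const+\frac16\sum\epsilon_ic_i^3$. Hence the Hessian of the Lagrange function is $Q/(ab)$. At a constrained minimum it is nonnegative on the tangent space to the constraints.
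\end{proof}

\subsection{Cases I.1 and I.2}
The period is 4, and each period contains two vertices with $w_i<0$. Among nine consecutive vertices we can therefore find two disjoint pairs $\{i,i+4\}$, $\{j,j+4\}$ of such vertices. The vectors $\ve_{i+4}-\ve_i$ and $\ve_{j+4}-\ve_j$ are balanced, and $Q$ is negative definite on their span. The span contains a nonzero vector with $m=0$, contrary to Lemma~\ref{lem:Q}.

\subsection{Case I.3: reduction of the range of parameters}
Normalize $A=1$, so that $0<B,D<1$, and put
$$
k=1-B,\qquad s=B+D,\qquad \delta=1-s,\qquad \rho=D/k,\qquad \mu=1-\rho=\delta/k .
$$
With a suitable origin, ten consecutive vertices of the periodic pattern have the following data:
$$
\begin{array}{c|cccccccccc}
i&0&1&2&3&4&5&6&7&8&9\\ \hline
X&-\delta&-\delta&B&B&-B&-B&\delta&\delta&1+\delta-D&1+\delta-D\\
Y&k-2D&k&k&0&0&-k&-k&2D-k&2D-k&-2\delta\\
c_i&-D&D&1&B&-B&-1&-D&D&1&B\\
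w_i&D&D&-1&B&B&-1&D&D&-1&B\\
m_i&M+4\delta D&M&0&M'&M'&0&M&M+4\delta D&4\delta&M'+4\delta B
\end{array}
$$
Here $M=\frac12(1-D)(3-4B-D)$ and $M'=\frac12(1-B)(1-3B)$.

There are six ways to choose nine consecutive vertices in the pattern. The symmetries $\Sigma_1,\Sigma_2$ reduce them to two: $P_1,\dots,P_9$ and $P_0,\dots,P_8$. The first choice is preserved by $\Sigma_2$, so for it we may also assume $B\ge D$.

\begin{prop}\label{prop:range}
For both choices,
\begin{equation}\label{range}
\tfrac12<B<1,\qquad 0<\rho\le\min\{\tfrac14,\ B-\tfrac12\}.
\end{equation}
\end{prop}
\begin{proof}
Put $\alpha_A=B^2-D^2$, $\alpha_B=D^2-1$, $\alpha_D=1-B^2$, $\Pi=(1-B)(1-D)$ and $S=s+s^2+B^3+D^3$. Expanding, we find
\begin{gather*}
\alpha_A+\alpha_B+\alpha_D=\alpha_A+B^2\alpha_B+D^2\alpha_D=0,\qquad
\alpha_A+B\alpha_B+D\alpha_D=\Pi(D-B),\\
-\alpha_A^2+B\alpha_B^2+D\alpha_D^2=\Pi S,\qquad
\alpha_BM'+\alpha_DM=\Pi k(1+2B-D).
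\end{gather*}

\emph{Vertices $P_1,\dots,P_9$, with $B\ge D$.} If $\delta=0$, the vector $\ve_8-\ve_2$ contradicts Lemma~\ref{lem:Q}. If $\delta<0$, so does $s(\ve_8-\ve_2)-(\ve_7-\ve_1)-(\ve_9-\ve_3)$, for which $m=0$ and $Q=2s\delta$. Hence $\delta>0$.

Let $\mathbf r=(\ve_8-\ve_2)-(\ve_7-\ve_1)-(\ve_9-\ve_3)$. With $\nu=\Pi(D-B)/(4\delta)$, define $\mathbf v$ by
\begin{gather*}
\mathbf v_2=\mathbf v_8=\alpha_A-\nu,\qquad \mathbf v_3=\mathbf v_9=\alpha_B+\nu,\qquad \mathbf v_1=\mathbf v_7=\alpha_D+\nu,\\
\mathbf v_5=\alpha_A+2\nu,\qquad \mathbf v_4=\alpha_B-2\nu,\qquad \mathbf v_6=\alpha_D-2\nu .
\end{gather*}
These two vectors are balanced and $Q$-orthogonal. With $N=1+BD-B^2-D^2$,
$$
m(\mathbf r)=4\delta^2,\qquad Q(\mathbf r)=-2\delta,\qquad m(\mathbf v)=3\Pi N,\qquad Q(\mathbf v)=3\Pi S-6\delta\nu^2 .
$$
Lemma~\ref{lem:Q} applied to $3\Pi N\,\mathbf r-4\delta^2\mathbf v$ gives
$$
\Pi\big(3N^2+\delta^2(B-D)^2\big)\le8\delta^3S .
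$$
Write $\pi=BD$. Then $\Pi=\delta+\pi$, $N=\delta(1+s)+3\pi$, $(B-D)^2=s^2-4\pi$ and $S=s+s^2+s^3-3\pi s$. The terms of order $\pi^2$ and $\pi^3$ on the left are positive. Dropping them, we get
$$
\pi(17+52s-20s^2)\le\delta(2s-1)(3+4s+4s^2).
$$
So $s>1/2$, and $B>1/4$. For $1/2\le s\le1$ we have
$$
(2s+1)(17+52s-20s^2)-12(3+4s+4s^2)=19(2s-1)+4s^2(9-10s)>0 .
$$
Therefore $12\pi\le\delta(4s^2-1)$, that is, $12B\rho\le\mu(2s+1)(2s-1)$. Here $2s-1=2B-1+2\rho k$, and $\mu(2s+1)=2B+1-\rho(2B+1-2\mu k)\le2B+1$. It follows that
$$
\rho\,(4B^2+10B-2)\le4B^2-1 .
$$
The bracket is positive, so $B>1/2$. On $[1/2,1]$ the bracket is at least $2(2B+1)$ and at least $4(4B^2-1)$. This gives \eqref{range}.

\emph{Vertices $P_0,\dots,P_8$.} Put $\chi=1-B-2D=k(1-2\rho)$. The vector
$$
\mathbf o=(-1,\ 1,\ \chi-1,\ 1,\ -1,\ 1-\chi,\ -1,\ 1,\ 0)
$$
is balanced, $m(\mathbf o)=0$, and $Q(\mathbf o)=2\chi(1-\chi)$. Hence $\chi\ge0$, so $\rho\le1/2$ and $\delta>0$. The vector
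$$
\mathbf v=\tfrac14(\alpha_D,\ \alpha_D,\ 2\alpha_A,\ 2\alpha_B,\ 2\alpha_B,\ 2\alpha_A,\ \alpha_D,\ \alpha_D,\ 0)
$$
is balanced and $Q$-orthogonal to $\mathbf o$, and
$$
m(\mathbf v)=k^2\big(1+2B-\rho^2(1+2B-3B^2)\big)\ge k^2(1+2B)(1-\rho^2).
$$
Thus $\nu:=4\delta/m(\mathbf v)$ satisfies $0<\nu\le\bar\nu:=4/\big(k(1+2B)(1+\rho)\big)$. For every real $\tau$, Lemma~\ref{lem:Q} applies to $\ve_8-\ve_2-\nu\mathbf v+\tau\mathbf o$ and gives
$$
-2-\alpha_A\nu+\tfrac12P\nu^2+2(1-\chi)(\chi\tau^2-\tau)\ge0,\qquad P=-\alpha_A^2+B\alpha_B^2+\tfrac12D\alpha_D^2 .
$$
If $\chi=0$, this fails for large $\tau$. So $\chi>0$, and $\tau=1/(2\chi)$ yields $P\nu^2-2\alpha_A\nu\ge3+1/\chi$.

Since $B\alpha_B^2-\alpha_A^2=B(1-B^3)-2kBD^2-kD^4$, we have
$$
P\le\bar P:=k\big(B+B^2+B^3+\tfrac12\rho k^2(1+B)^2\big).
$$
The convex function $\bar P\nu^2-2\alpha_A\nu$ vanishes at $0$, so $\bar P\bar\nu^2-2\alpha_A\bar\nu\ge3+1/\chi$ as well. Multiply this by $k(1+\rho)^2$ and use $\alpha_A=B^2-\rho^2k^2$. With $G=8B(2+B)/(1+2B)^2$ we obtain
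$$
G+8k^2(\rho+\rho^2+\rho^3)\ge(1+\rho)^2\Big(3k+\frac1{1-2\rho}\Big).
$$
Expanding the right side in powers of $\rho$ gives
\begin{equation}\label{G}
G-3k-1\ge(4+6k-8k^2)\rho+(9+3k-8k^2)\rho^2+(18-8k^2)\rho^3>0 .
\end{equation}
On the other hand,
$$
G-3k-1=(2B-1)\,\frac{6B^2+5B+4}{(1+2B)^2}.
$$
Hence $B>1/2$, and the left side of \eqref{G} is at most $2(2B-1)$. It is also at most $5/3$, because $G\le8/3$. For $k<1/2$ the right side is at least $4\rho+\frac{17}2\rho^2+16\rho^3$, which exceeds $5/3$ when $\rho\ge1/4$. This gives \eqref{range}.
\end{proof}

\subsection{Case I.3: a shorter curve}
For both choices of vertices, $\gamma$ contains the arc from $P_1$ to $P_8$. So the next statement finishes Case I.3.

\begin{prop}\label{prop:short}
Under condition \eqref{range}, the arc from $P_1$ to $P_8$ is not a minimizer.
\end{prop}
\begin{proof}
Put $t=k/B\in(0,1)$. Then \eqref{range} reads
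\begin{equation}\label{range2}
0<\rho\le\frac14,\qquad \rho\le\frac{1-t}{2(1+t)} .
\end{equation}
Use the coordinates $\bar X=(X+D)/B$, $\bar Y=(k-Y)/k$. The arc goes from $(-t(1-2\rho),0)$ to $(f,\Delta)$, where
$$
f=1+t+\mu t,\qquad \Delta=2\mu .
$$
Its three vertical edges have abscissas $1+\rho t$, $-1+\rho t$, $t$, and increments $1$, $1$, $-2\rho$. Therefore
\begin{equation}\label{data}
\int\bar X\,d\bar Y=0,\qquad \int\bar X^2d\bar Y=I:=2-2\rho\mu t^2,\qquad \int\bar Y^2d\bar X=f\Delta^2+\kappa,\quad \kappa:=2+4\rho\mu t .
\end{equation}
Let $\bar X^-$ and $\bar Y^-$ be the total decreases of $\bar X$ and $\bar Y$ along a curve with these endpoints. By \eqref{corners}, its length is an increasing affine function of $\bar X^-+\omega\bar Y^-$, where
$$
\omega=\frac{k/b}{B/a}=\frac{1-D^2}{B(1+B)}\le\omega_0:=\frac{(1+t)^2}{2+t}.
$$
For our arc this quantity is $2+2\rho\omega$.

\emph{Step 1: parameters of the competitor.} Define
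$$
\lambda=1+\frac{\rho(2t-1)}4\in\Big[\frac{15}{16},\frac{17}{16}\Big],\qquad
d=\frac{I+\Delta f^2}{\lambda+\Delta f},\qquad r=d-f,\qquad n=\frac\kappa\lambda-\Delta+\frac{\Delta I}{\lambda d}.
$$
These definitions give
\begin{equation}\label{rel}
\lambda d=I-\Delta rf,\qquad \lambda dn=\kappa d+\Delta^2rf .
\end{equation}
We claim that $nd\ge4\lambda$. First, $d\ge1+t$, because
$$
I+\Delta f(f-1-t)=2+2\mu t(\mu f-\rho t)\ge2+2\mu^2t\ge2+t\ge\lambda(1+t).
$$
Next, $\lambda(nd-4\lambda)=(\kappa-\Delta\lambda)d-(4\lambda^2-\Delta I)$, where
$$
\kappa-\Delta\lambda=\rho\big(2+\tfrac\mu2+3\mu t\big),\qquad 4\lambda^2-\Delta I\le\rho\big(2+4t+4\mu^2t^2+\tfrac1{16}\big).
$$
Hence
$$
\frac{\lambda(nd-4\lambda)}\rho\ge\frac\mu2-\frac1{16}+\Big(\frac{7\mu}2-2\Big)t-\mu(4\mu-3)t^2 .
$$
For $3/4\le\mu\le1$ the right side is concave in $t$. It is positive at $t=0$, and at $t=1$ it equals $7\mu-4\mu^2-\frac{33}{16}\ge\frac{15}{16}$. The claim follows. So there are $d_1,d_2>0$ with $d_1+d_2=d$ and $d_1d_2n=\lambda d$.

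\emph{Step 2: the competitor.} Put $Y_1=(\Delta f+d_2n)/d$ and $Y_2=Y_1-n$. Let $\tilde\gamma$ be the polygonal curve through the points
$$
(-t(1-2\rho),0),\quad(-r,0),\quad(-r,Y_1),\quad(d_1-r,Y_1),\quad(d_1-r,Y_2),\quad(f,Y_2),\quad(f,\Delta).
$$
Along $\tilde\gamma$,
\begin{gather*}
\int\bar Y\,d\bar X=d_1Y_1+d_2Y_2=\Delta f,\qquad
\int(\bar X+r)(\bar X-f)\,d\bar Y=d_1d_2n=I-\Delta rf,\\
\int\bar Y^2d\bar X=\frac{\Delta^2f^2+d_1d_2n^2}d=f\Delta^2+\kappa ,
\end{gather*}
by \eqref{rel}. These equalities imply \eqref{data}, so $\tilde\gamma$ is equivalent to our arc.

Clearly $Y_1>0$. Also $\Delta-Y_2=(d_1n+\Delta r)/d>0$. This is evident for $r\ge0$, and for $r<0$ it follows from $d_2(d_1n+\Delta r)=I-\Delta r(d_1-r)$. Thus $\tilde\gamma$ has $\bar Y^-=n$ and $\bar X^-=V:=\max\{0,\,r-t(1-2\rho)\}$. It remains to prove that
\begin{equation}\label{goal}
V+\omega(n-2\rho)<2 .
\end{equation}

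\emph{Step 3: an estimate of $n$.} We have
$$
n-2\rho=\Big(\frac\kappa\lambda-2\Big)+T,\qquad T=\frac{2+4\mu f/\lambda}{1/\mu+f^2/(1-\rho\mu t^2)} .
$$
The first term is
$$
\frac\kappa\lambda-2=\frac{\rho\,\big(t(3-4\rho)+\frac12\big)}\lambda\le\rho\Big(3t+\frac8{15}\Big).
$$
Let $f_0=1+2t=f+\rho t$ and
$$
T_0=\frac{2+4f_0}{1+f_0^2}=\frac{3+4t}{1+2t+2t^2}\le3 .
$$
The denominator of $T$ is at least
$$
1+f^2+\frac\rho\mu+\rho\mu t^2f^2\ge1+f^2+2\rho tf=1+f_0^2-\rho^2t^2\ge(1+f_0^2)\Big(1-\frac\rho{40}\Big).
$$
The numerator of $T$ equals $2+4f_0-\rho\big(4t+(3+2t)f/\lambda\big)$. Since $f\ge1+\frac74t$ and $\lambda\le\frac{17}{16}$,
$$
4t+\frac{(3+2t)f}\lambda\ge\frac{48+184t+56t^2}{17}\ge1.4\,(1+f_0^2).
$$
So $T\le(T_0-1.4\rho)/(1-\rho/40)\le T_0-1.32\rho$, and
$$
n-2\rho\le T_0+\rho\big(3t-\tfrac34\big).
$$

\emph{Step 4: comparison of lengths.} Put $Z=(2+t)(1+2t+2t^2)$. Then $\omega_0T_0=2-(1+t^2)/Z$. So \eqref{goal} will follow from
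\begin{equation}\label{goal2}
V+\omega_0\rho\big(3t-\tfrac34\big)<\frac{1+t^2}Z .
\end{equation}
By \eqref{range2}, $\omega_0\rho\le(1-t^2)/(2(2+t))\le1/4$.

If $V=0$, it suffices to know that $\frac38(4t-1)(1-t^2)(1+2t+2t^2)<1+t^2$. This holds because $(4t-1)(1-t^2)\le25/27$ and $1+2t+2t^2\le\frac52(1+t^2)$ on $[0,1]$.

If $V>0$, then $r>0$ and
$$
r=\frac{I-\lambda f}{\lambda+\Delta f}\le\frac{2-\frac{15}{16}(1+\frac74t)}{39/16}=\frac{17}{39}-\frac{35}{52}t,
\qquad V\le r-\frac t2\le\frac{17}{39}-\frac{61}{52}t .
$$
Hence $t<3/8$, so $3t-\frac34\le t$, and the left side of \eqref{goal2} is at most $\frac{17}{39}-\frac{12}{13}t\le0.44-0.9t$. Finally,
$$
(0.44-0.9t)Z\le0.88+0.4t-1.86t^2<1 .
$$
This proves \eqref{goal2}.
\end{proof}

\subsection{Case II.1}
Reversing time if necessary, write the edges as $H_1,V_1,\dots,H_5,V_5$, with the $H_i$ horizontal. The edges $V_1,V_3,V_5$ lie on a line $\xi=\xi_0$. Translate $H_2V_2H_3$ vertically by a small $\theta\ne0$ and $H_4V_4H_5$ by $-\theta$, adjusting $V_1,V_3,V_5$. The length does not change.

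Only $V_2$ and $V_4$ contribute to the integrals of $(\xi-\xi_0)\,d\eta$, $(\xi-\xi_0)^2d\eta$ and $(\xi-\xi_0)\eta\,d\eta$. The first two integrals are unchanged, and the two changes in the third cancel. So the new curve is a minimizer and satisfies \eqref{edge} for some affine function.

Since $\varphi$ does not depend on $\eta$, it still satisfies \eqref{edge} on the U-turn $H_2V_2H_3$. Hence that affine function is $\varphi$. But then \eqref{edge} fails on $V_1$, whose length has changed and on which $\varphi$ is a nonzero constant. This completes the proof of Theorem~\ref{th:bang}. \qed

\section{Mixed extremals}

\subsection{Case I.4}

\begin{theorem}\label{th:mix1}
In Case I.4 a minimizer has at most $9$ edges.
\end{theorem}
\begin{proof}
If $\gamma$ contains no complete excursion, it consists of at most two incomplete ones and a segment, and has at most $4+1+4$ edges. If it contains a complete excursion and no part of another one, it has at most 6 edges. We show that nothing else is possible.

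Work in the coordinates $(X,Y)$ and put $l=A-D$, $k=A-B$, $h=B+D-A>0$. The first and last edges of \eqref{loop} cross at a point $O$, at distance $h$ from both ends of the excursion. The part of the excursion from $O$ to $O$ is an $l\times k$ rectangle. Suppose that an arc starts on the line of the first edge at distance $\sigma$ before $O$, goes round the rectangle, and ends at distance $\tau$ after $O$. With its chord it encloses the signed area $lk-\sigma\tau/2$. Since $A^2=B^2+D^2$, we have $h^2=2lk$. So Lemma~\ref{lem:zero} applies to a complete excursion.

Suppose that a complete excursion is preceded by a part of another one; the opposite order reduces to this by $\Sigma_1$. The earlier excursion ends with a $\dW$-edge or an $\dN$-edge. By $\Sigma_1\Sigma_2$ we may assume it is a $\dW$-edge. By Lemma~\ref{lem:zero} we may slide the complete excursion back to this edge and put its edges in the order \eqref{loop}. We obtain a minimizer
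$$
\dW(l+\sigma_0),\quad \dS(k),\quad \dE(l),\quad \dN(k+h),\qquad \sigma_0>h .
$$
For $\sigma\in(h,\sigma_0)$ let $\tau=h^2/\sigma<h$, and reverse the subarc of zero area determined by $\sigma,\tau$. By Lemma~\ref{lem:zero} this gives a minimizer
$$
\dW(\sigma_0-\sigma),\quad \dN(k+\tau),\quad \dE(l),\quad \dS(k),\quad \dW(l+\sigma),\quad \dN(h-\tau).
$$

Let $c_1,\dots,c_5$ be the values at the vertices of the affine function given by the maximum principle for this curve. At the first and fifth vertices $p=\mathcal C$, so $c_1^2=c_5^2$ by \eqref{energy}. Both vertices are followed by an $\dN$-edge, on which $p_1$ starts from $-1$ and cannot go below it. So $c_1,c_5\ge0$ by \eqref{pmp}, and $c_1=c_5$.

All turns are right turns. By \eqref{edge}, the reciprocal of the true length of the $i$-th interior edge is $(c_i+c_{i+1})/4$. Hence
$$
\frac b{k+\tau}+\frac bk=\frac al+\frac a{l+\sigma},
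$$
where $a,b$ are the scale factors of the coordinates $(X,Y)$. The left side increases with $\sigma$ and the right side decreases. So the equality cannot hold for all $\sigma\in(h,\sigma_0)$.
\end{proof}

\subsection{Case II.2}

\begin{theorem}\label{th:mix2}
In Case II.2 a minimizer has at most $11$ edges, and it is equivalent to a minimizer with at most $9$ edges.
\end{theorem}
\begin{proof}
Two consecutive complete excursions, together with the $\dN$-edge between them if there is one, enclose zero signed area with the line $\xi=0$. By Lemma~\ref{lem:zero}, such a \emph{pair} can be interchanged with an adjacent $\dN$-edge. Let $\gamma$ have at least ten edges.

Suppose that $\gamma$ has at least three $\dS$-edges. We may arrange that there are three successive $\dS$-edges $S_1,S_2,S_3$, with an $\dN$-edge somewhere between $S_1$ and $S_3$, such that $S_1$ or $S_3$ is interior. Indeed, if an $\dN$-edge precedes or follows all the $\dS$-edges, move it past the adjacent pair. Otherwise take any such triple around an $\dN$-edge. If neither $S_1$ nor $S_3$ were interior, $\gamma$ would have at most nine edges.

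Up to symmetry we now have a minimizer
$$
\dE(\eps),\ \dS(\tfrac12),\ \dW(1),\ \dN(\ell),\ \dW(1),\ \dS(\tfrac12),\ \dE(1),\ \dN(\ell'),\ \dE(1),\ \dS(\eps),
\qquad \ell,\ell'\ge0,\quad \ell+\ell'>0 .
$$
Change the lengths of $S_1$ and $S_3$ to $\frac12+\theta$ and $\eps-\theta$, and replace $\ell,\ell'$ by $\ell+\theta'$, $\ell'-\theta'$. The endpoints, the length, $\int\xi\,d\eta$ and $\int\xi^2d\eta$ are preserved. The integral $\int(\xi-1)\eta\,d\eta$ changes by $\theta'/2-(1-\ell-\ell')\theta$.

Take $\theta'=2(1-\ell-\ell')\theta$, with $\theta\neq0$ small and of a sign for which the new lengths are nonnegative. The new curve is a minimizer. The function $\varphi=4\xi$ satisfies \eqref{edge} on the U-turn formed by $S_2$ and its two neighbours, so it must satisfy \eqref{edge} on $S_1$ too. This gives $\theta=0$, a contradiction.

Thus $\gamma$ has at most two $\dS$-edges. Any two $\dN$-edges are separated by an $\dS$-edge, so there are at most five vertical edges and at most eleven edges in all. Since there are at least ten edges, the vertical ones are exactly $\dN,\dS,\dN,\dS,\dN$. Moving the first of them past the pair merges it with the last. This leaves four vertical edges, hence at most nine edges.
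\end{proof}

\section{Bound on the number of arcs of minimizers}

\begin{proof}[Proof of Theorem~\ref{th:main}, (a)--(d)]
A minimizer that is not of type (i) falls under one of the six cases of Sec.~3, and a bang-bang extremal does not fall under Case II.2. So (a) and (b) follow from Theorems~\ref{th:bang}--\ref{th:mix2}.

For (c) we may assume $u_2\equiv1$. In the coordinates $(x,y)$ the curve is then $(f(t),t)$, $0\le t\le T$, where $f$ is 1-Lipschitz and $f(0)=0$. The vector
$$
\mathcal E(f)=\Big(f(T),\ \int f,\ \int tf,\ \int f^2\Big)
$$
is related to the endpoint of the lift by a change of coordinates in the hyperplane $y=T$. Let $K$ be the set of all these vectors. The $\sigma$-Lipschitz functions give the set $\Lambda_\sigma K$, where $\Lambda_\sigma=\operatorname{diag}(\sigma,\sigma,\sigma,\sigma^2)$.

By the Arzel\`a--Ascoli theorem there is a least $\sigma\in[0,1]$ with $\mathcal E(f)\in\Lambda_\sigma K$. If $\sigma=0$, then $f=0$. Otherwise $\Lambda_\sigma^{-1}\mathcal E(f)$ is a boundary point of $K$, by the minimality of $\sigma$. By Theorem~\ref{th:als} it equals $\mathcal E(g)$ for a 1-Lipschitz function $g$ with at most four linear pieces. The curve $(\sigma g(t),t)$ is the required minimizer.

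Finally, (d) follows from (c) and Theorems~\ref{th:bang}--\ref{th:mix2}.
\end{proof}

\section{Sharpness of the bounds}

We use the following compactness argument twice. Let $\Gamma_0$ be the only minimizer in its class. Let curves $\Gamma$ tend to $\Gamma_0$ uniformly, with convergent lengths. Then all minimizers equivalent to $\Gamma$ tend uniformly to $\Gamma_0$. Indeed, by the Arzel\`a--Ascoli theorem they have limit curves, and any limit curve is equivalent to $\Gamma_0$ and not longer.

\subsection{Parts (a) and (d)}
Let $\Gamma(\eps;\ell_1,\ell_2,\ell_3)$ start at $(\xi,\eta)=(-\eps,0)$ and have the edges
$$
\dE(\eps),\ \dN(\ell_1),\ \dE(1),\ \dS(\tfrac12),\ \dW(1),\ \dN(\ell_2),\ \dW(1),\ \dS(\tfrac12),\ \dE(1),\ \dN(\ell_3),\ \dE(\eps).
$$

\begin{prop}\label{prop:eleven}
For small positive $\eps,\ell_1,\ell_2,\ell_3$, the minimizers equivalent to this curve are exactly the curves $\Gamma(\eps;\ell_1',\ell_2,\ell_3')$ with $\ell_1',\ell_3'\ge0$ and $\ell_1'+\ell_3'=\ell_1+\ell_3$.
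\end{prop}
\begin{proof}
Put $Y=-\eta$ and $\ell=\ell_1+\ell_2+\ell_3<1$. The curve $\Gamma$ has length $5+2\eps+\ell$, and
$$
\int dY=1-\ell,\qquad \int\xi\,dY=0,\qquad \int\xi^2dY=1,\qquad \int\xi Y\,dY=\frac{\ell_2}2-\frac14 .
$$
Let $\gamma$ be an equivalent curve, and let $[c-R,c+R]$ be the range of $\xi$ on it. Suppose first that $\xi$ attains its maximum before its minimum. Then the total variation of $\xi$ is at least $4R+2\eps$. If $Y^+$ is the total increase of $Y$, then
$$
1+c^2(1-\ell)=\int(\xi-c)^2dY\le R^2Y^+ .
$$
The total variation of $Y$ is $2Y^+-(1-\ell)$. So the length of $\gamma$ is at least
$$
4R+\frac{2+2c^2(1-\ell)}{R^2}-1+2\eps+\ell\ \ge\ 5+2\eps+\ell .
$$
Equality requires that $R=1$ and $c=0$, that $\xi$ move monotonically from $-\eps$ to $1$, then to $-1$, then to $\eps$, and that $Y$ increase only where $\xi=\pm1$ and decrease only where $\xi=0$. Together with the four integrals above, this leaves exactly the curves in the statement.

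For $\eps=\ell=0$ the estimate holds whichever extremum comes first. The only other curve that then satisfies the equality conditions and has the right first three integrals is the mirror image of $\Gamma_0=\Gamma(0;0,0,0)$. Its fourth integral has the opposite sign. So $\Gamma_0$ is the only minimizer in its class. By compactness, for small parameters every minimizer equivalent to $\Gamma$ has its maximum of $\xi$ before its minimum, and the first part of the proof applies.
\end{proof}

The curves in Proposition~\ref{prop:eleven} have 11 edges if $\ell_1',\ell_3'>0$, and 9 edges otherwise. Hence (a) and (d) are sharp.

\subsection{Part (b)}
We return to the coordinates $(x,y)$. For $0\le\beta\le\eps<1/3$ let $\Gamma$ be the following curve. The coordinate $x$ moves with unit speed from $-\eps$ up to $1$, down to $-1$, and up to $\eps$, while $\dot y=\sgn(x^2-\beta^2)$.

If $0<\beta<\eps$, this curve has nine arcs and is not of type (i). It is a bang-bang extremal, with
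$$
h_2=\frac{x^2-\beta^2}{1-\beta^2},\qquad h_1=\dot x\,(1-|h_2|),\qquad h_3=\frac{2x}{1-\beta^2},\qquad h_4=\frac2{1-\beta^2},\qquad h_5=0 .
$$

\begin{prop}
For small $0<\beta<\eps$ the curve $\Gamma$ is a minimizer.
\end{prop}
\begin{proof}
The length of $\Gamma$ is $4+2\eps$, and
$$
\Delta:=\int dy=4+2\eps-12\beta,\qquad \int x\,dy=0,\qquad \int x^2dy=\tfrac43+\tfrac23\eps^3-4\beta^3 .
$$
Let $\gamma$ be an equivalent curve of length $L$, on which $x$ has range $[c-R,c+R]$ and attains its maximum before its minimum. Put $G(x)=(x-c)^2/R^2-\beta^2$. On the range of $x$ we have $|G|\le1-\beta^2$, so
$$
(1-\beta^2)\max(|\dot x|,|\dot y|)\ge G\dot y+(1-\beta^2-|G|)\,|\dot x| .
$$
The coordinate $x$ covers its range at least twice, and $[-\eps,\eps]$ at least three times. Write $|G|=G+2G_-$, where the negative part $G_-$ has integral $\frac43\beta^3R$ over $\mathbb R$. Integrating along $\gamma$ gives
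$$
(1-\beta^2)L\ge\Big(\frac43-4\beta^3\Big)\Big(\frac1{R^2}+2R\Big)+\frac{(4-12\beta)c^2}{R^2}+2\eps-\beta^2\Delta\ge(1-\beta^2)(4+2\eps).
$$

For $\beta=\eps=0$ this holds whichever extremum comes first. Equality then forces $R=1$, $c=0$ and $L=\Delta=4$, so $\gamma$ is $\Gamma$ or its mirror image. These two curves have opposite nonzero values of $\int xy\,dy$. Hence for $\beta=\eps=0$ the curve $\Gamma$ is the only minimizer in its class. By compactness, for small $\beta,\eps$ the estimate applies to every minimizer equivalent to $\Gamma$.
\end{proof}

\subsection{Part (c)}
Consider 1-Lipschitz functions $f$ on $[0,1]$ with $f(0)=0$. The vectors $(f(1),\int f,\int tf)$ fill a subset of $\mathbb R^3$ with nonempty interior. The functions with slopes $\pm1$ and at most two corners form two polynomial two-parameter families, so their vectors fill a null set. Fix an attainable vector outside this null set. Among the functions with this vector choose one, $f_0$, that maximizes $\int f^2$.

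Every minimizer equivalent to $(f_0(t),t)$ has length 1. So it has the form $(f(t),t)$, where $f$ is also a maximizer. Suppose that $f$ is piecewise $C^1$ and $|f'|<1$ at some point of a piece. Take a small smooth $g\ne0$, supported in a short interval where $|f'|$ stays away from 1, with $\int g=\int tg=0$. Both $f+g$ and $f-g$ are admissible, and one of them has a larger integral of the square, which is impossible.

So every piece of $f$ has slope $1$ or $-1$. By the choice of the vector there are at least four pieces. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Conclusion}
We have found the optimal number of arcs for each type of minimizer of the $\ell_\infty$ problem on the Cartan group. The paper does not determine:
\begin{itemize}
\item the cut time of each extremal, which is known in the sub-Riemannian case \cite{AH};
\item the cut locus;
\item the optimal number of arcs for other polygonal norms.
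\end{itemize}

\begin{thebibliography}{99}
\bibitem{AG} A.~Agrachev, R.~Gamkrelidze, Symplectic geometry for optimal control, in: \emph{Nonlinear Controllability and Optimal Control}, Dekker, 1990, 263--277.
\bibitem{AS} A.~Agrachev, Yu.~Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.
\bibitem{AH} A.~Ardentov, E.~Hakavuori, Cut time in the sub-Riemannian problem on the Cartan group, arXiv:2107.06730.
\bibitem{ALS1} A.~Ardentov, E.~Le Donne, Yu.~Sachkov, A sub-Finsler problem on the Cartan group, \emph{Proc. Steklov Inst. Math.} 304 (2019); arXiv:1810.03869.
\bibitem{ALS2} A.~Ardentov, E.~Le Donne, Yu.~Sachkov, Sub-Finsler geodesics on the Cartan group, \emph{Regul. Chaotic Dyn.} 24 (2019), 36--60; arXiv:1810.05431.
\bibitem{BBLS} D.~Barilari, U.~Boscain, E.~Le Donne, M.~Sigalotti, Sub-Finsler structures from the time-optimal control viewpoint for some nilpotent distributions, \emph{J. Dyn. Control Syst.} 23 (2017); arXiv:1506.04339.
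\bibitem{BT} C.~Bodart, K.~Tashiro, Horofunctions on the Heisenberg and Cartan groups, arXiv:2407.11943.
\bibitem{BL} E.~Breuillard, E.~Le Donne, On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry, \emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 19220--19226.
\bibitem{pansu} P.~Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, \emph{Ergodic Theory Dynam. Systems} 3 (1983), 415--445.
\bibitem{S-Dido} Yu.~Sachkov, The Maxwell set in the generalized Dido problem, \emph{Sb. Math.} 197 (2006).
\bibitem{S-Cartan} Yu.~Sachkov, Optimal bang-bang trajectories in sub-Finsler problem on the Cartan group, \emph{Russ. J. Nonlinear Dyn.} 14 (2018), 583--593.
\bibitem{S-Engel} Yu.~Sachkov, Optimal bang-bang trajectories in sub-Finsler problems on the Engel group, \emph{Russ. J. Nonlinear Dyn.} 16 (2020), 355--367.
\end{thebibliography}

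\end{document}
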